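\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Envy-free division of a mixed cake]{On Bounded Protocols for the Envy-Free Division of a Mixed Cake}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}: Primary: 91B32. Secondary: 68Q17, 68Q25}
\keywords{cake cutting; envy-freeness; signed valuations; query complexity.}

\begin{abstract}
We consider the exact envy-free division of a cake among $n\ge3$ agents who may like some of its parts and dislike others. Suppose that each agent values the whole cake at $\pm1$ and every interval at no more than $A$ in absolute value. We show that if cut queries return the leftmost admissible point, then a deterministic protocol with a bounded number of queries exists. For fixed $n$, the optimal number of queries is of order $\log A$ when the target of a cut must lie between zero and the value of the queried interval, and of order $\log\log A$ when the target is unrestricted. If an arbitrary admissible point may be returned, then there is no bounded deterministic protocol, even for valuations of total variation at most $1+\varepsilon$.
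\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

A cake whose parts are all desirable can be divided without envy after finitely many questions to the agents. For an arbitrary number $n$ of agents this was proved by Brams and Taylor \cite{BT}. Aziz and Mackenzie \cite{AM} found a \textit{bounded} protocol, that is, one in which the number of queries in the model of Robertson and Webb \cite{RW} has a bound independent of the valuations. Their bound was a tower of six $n$'s. Recently Ye and Bai \cite{YB} obtained a single exponential bound, Psomas \cite{P} gave an elementary bounded protocol, and polynomial bounds were proved by Mackenzie and Suzuki \cite{MS} for randomized protocols and by Aziz \cite{Az} for deterministic ones. The situation is similar for a \textit{chore}, whose parts are all undesirable: the first bounded protocol is due to Dehghani, Farhadi, Hajiaghayi and Yami \cite{DFHY}, and polynomial bounds appear in \cite{FH, Az}.

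This paper is about a \textit{mixed cake}, in which each agent may find good parts and bad parts. The problem was introduced by Segal-Halevi \cite{S}. If the cake is presented already split into regions on which every valuation has constant sign, then one can reduce to the two previous cases. But queries need not reveal such regions, and there may be any number of them. In \cite[Appendix B]{S} even the extension of an unbounded finite protocol to this setting was left unsettled.

Farhadi and Hajiaghayi \cite{FH} discovered that there is a real obstruction. In their model a cut query names an interval and a target lying between zero and the value of that interval, and the answer is a point at which the target is reached. They proved that for $n\ge3$ there is no bounded protocol for a mixed cake, even if every agent values the whole cake at $1$ and the answer is always the leftmost such point. Their hard instances have enormous positive and negative parts which nearly cancel, and they point out \cite[Section 2.4]{FH} that their theorem does not cover valuations with a common bound on the total variation. This leaves the following question.

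\begin{problem}\label{prob: main}
Suppose that every agent values the whole cake at $1$ and that every valuation has total variation at most $A$. Can an exactly envy-free division be found with a number of queries bounded in terms of $n$ and $A$? If so, how does the bound depend on $A$?
\end{problem}

We solve this problem for deterministic protocols. The answer depends on how a cut query is answered when several points qualify. The oracles in the next theorem are defined in Section~\ref{sec: definitions}. Those in (b) and (c) are the ones used in \cite{FH}. The one in (a) accepts any target, and reports either the first point at which it is reached or that there is none.

\begin{theorem}\label{thm: intro}
Fix $n\ge3$. The least worst-case number of queries of a deterministic protocol for Problem~\ref{prob: main} is
\begin{itemize}
\item[(a)] $\Theta(\log\log A)$ as $A\to\infty$, for the first-passage oracle;
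\item[(b)] $\Theta(\log A)$ as $A\to\infty$, for the leftmost-root oracle;
\item[(c)] infinite for every $A>1$, for the arbitrary-root oracle.
\end{itemize}
In \textup{(a)} and \textup{(b)} it is finite for every $A$. The upper bounds hold without any restriction on the total variation, provided that each agent values the cake at $\pm1$ and each interval at no more than $A$ in absolute value. The protocols need not know $A$.
\end{theorem}

Thus the number of sign changes plays no role, and neither does the total variation as such. For example, the valuations with distribution functions $x+\sin(2\pi mx)$, $m\in\mathbb N$, are all covered by $A=3$. The only obstruction to a bounded protocol is ignorance of the amplitude of the valuations, as the following consequence of our main result (Theorem~\ref{thm: main}) shows.

\begin{theorem}\label{thm: bounded}
For each $n$ there is an integer $Q(n)$ with the following property. Given numbers $h_1,\dots,h_n$ such that the valuations $v_1,\dots,v_n$ satisfy
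\begin{equation}\label{eq: promise}
h_j/2\le\max_{0\le x\le1}|v_j([0,x])|<h_j\qquad(1\le j\le n),
\end{equation}
a deterministic protocol finds an envy-free allocation of the whole cake with at most $Q(n)$ queries to the first-passage oracle.
\end{theorem}

We have not tried to optimize the dependence on $n$. Our $Q(n)$ is triply exponential in $O(n^3)$, and the constant in the upper bound of Theorem~\ref{thm: intro}(b) is one exponential larger.

As in \cite{BT, AM}, progress is measured by advantages which no later step can reverse, and, as in \cite{P, Az}, an advantage is held over a bundle and survives a change of its owner. For nonnegative valuations an advantage is safe once it exceeds the value of the unallocated cake. For signed valuations a piece of tiny value may contain parts of far greater value, and at the small scales where the protocol has to work we have no useful estimate for them. We shall control this effect for a single agent. If it is large for some other agent, then that agent has abundant material for later corrections, and we use this to create an advantage elsewhere.

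Section~\ref{sec: definitions} describes the model. Section~\ref{sec: main} contains the main result and the proof of Theorem~\ref{thm: bounded}. In Section~\ref{sec: further} we pass to the leftmost-root oracle and prove the three lower bounds.

\section{Definitions and Notation}\label{sec: definitions}

The cake is $[0,1]$. The \textit{valuation} of agent $j$ is given by a continuous function $F_j\colon[0,1]\to\mathbb R$ with $F_j(0)=0$. We put $v_j([x,y])=F_j(y)-F_j(x)$ and extend $v_j$ additively to finite unions of intervals. This includes all finite nonatomic signed measures. Endpoints are ignored throughout. A \textit{profile} is a list of $n$ valuations. An \textit{allocation} is a partition $(X_1,\dots,X_n)$ of $[0,1]$ into finite unions of intervals, and it is \textit{envy-free} if $v_j(X_j)\ge v_j(X_l)$ for all $j,l$.

Let $\cA(A)$ be the class of profiles with $|F_j(1)|=1$ and $|v_j(I)|\le A$ for all $j$ and all intervals $I$. Let $\cV(A)$ be the class of profiles for which each $F_j$ is piecewise linear, satisfies $F_j(1)=1$, and has total variation at most $A$. We prove upper bounds on $\cA(A)$ and lower bounds on $\cV(A)$. The class in Problem~\ref{prob: main} lies between the two.

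An \textit{evaluation query} returns $v_j([x,y])$. A \textit{cut query} specifies $j$, $[x,y]$ and a target $\alpha\in\mathbb R$. Its \textit{roots} are the points $z\in[x,y]$ with $v_j([x,z])=\alpha$. The query is \textit{bracketed} if $\alpha$ lies in the closed interval with endpoints $0$ and $v_j([x,y])$, in which case a root exists. We consider three oracles.
\begin{itemize}
\item[(a)] The \textit{first-passage oracle} accepts every cut query. It returns the least root, or `none' if there is no root.
\item[(b)] The \textit{leftmost-root oracle} accepts bracketed queries only and returns the least root.
\item[(c)] The \textit{arbitrary-root oracle} accepts bracketed queries only and may return any root. A protocol must succeed for all legal answers.
\end{itemize}
For nonnegative valuations (a) and (b) are equivalent, up to one evaluation per query. All protocols are deterministic, and computation with the answers is exact and free of charge.

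A \textit{strip} is a finite, possibly empty, sequence of disjoint intervals, traversed one after another. Thus it makes sense to speak of its \textit{segments} and of its \textit{prefixes} (initial segments), and to concatenate disjoint strips. For a strip $p$ put
\[
\|p\|_j=\max\{|v_j(q)|\colon q\text{ is a prefix of }p\}.
\]
Every segment $q$ of $p$ is a difference of two prefixes, so
\begin{equation}\label{eq: segment}
|v_j(q)|\le2\|p\|_j.
\end{equation}
If $0\le\alpha\le\|p\|_j$, let $p[j,\alpha]$ be the shortest prefix $q$ of $p$ with $|v_j(q)|=\alpha$. Note that $\|p[j,\alpha]\|_j=\alpha$. We never compute $\|p\|_j$. However, two first-passage queries for each interval of $p$ decide whether $\|p\|_j\ge\alpha$ and, if so, locate $p[j,\alpha]$. We evaluate all the $F_j$ at every new point, so the values of all strips under consideration are known.

A \textit{task} is a triple $(G,w,P)$. Here $G$ is a bipartite graph between $k\le n$ agents and $k$ \textit{bundles} which has a perfect matching, $w=(w_{jb})$ is a family of real \textit{weights} on its edges, and the \textit{pool} $P$ is a finite family of disjoint strips. \textit{Giving} a segment $q$ to the bundle $b$ adds $v_j(q)$ to $w_{jb}$ for every edge $(j,b)$. Relative to a perfect matching $\pi$, the \textit{slack} of the edge $(j,b)$ is
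\[
w_{j\pi(j)}-w_{jb}.
\]
The \textit{spread} of $j$ is the largest difference between the weights of two edges at $j$. To \textit{solve} the task is to cut the pool into segments and give them all to the bundles, so that for some perfect matching every slack is nonnegative. Envy-free division is the task in which $G$ is complete, $w=0$ and $P=\{[0,1]\}$. We shall repeatedly give away some segments and arrange the others into a new pool. A solution of the resulting task is then a solution of the original one.

Given $\pi$, we may label the bundles so that $\pi(j)=j$, and draw an arc $j\to l$ for each edge $(j,l)$ with $l\ne j$. Such an edge belongs to a perfect matching if and only if its arc lies on a directed cycle. We call $G$ \textit{elementary} if it is connected and each of its edges belongs to a perfect matching. In that case the digraph is strongly connected, whichever $\pi$ is used.

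\section{Main Results}\label{sec: main}

In this section we use the first-passage oracle, and we put $R=16n^2$. We begin with a standard rounding argument. Versions of it are used for dividing a cake in \cite{AG, MS, Az}. For a real function $f$ on a finite set we write $f(Y)=\sum_{p\in Y}f(p)$, and $\langle\cdot,\cdot\rangle$ is the usual inner product.

\begin{proposition}\label{prop: deal}
Suppose that at most $2n$ real functions $f$ are given on a finite set $P$, and that $m\le2n$.
\begin{itemize}
\item[(i)] If $x_1,\dots,x_m\in\mathbb R^P$ and $\|x_b\|_\infty\le1/(2m)$ for all $b$, then $P$ has a partition $Y_1,\dots,Y_m$ such that, for all $f,b,c$,
\[
|f(Y_b)-f(Y_c)-\langle f,x_b-x_c\rangle|\le R\|f\|_\infty.
\]
\item[(ii)] If $P$ is divided into blocks of size $m$, then it has a partition $Y_1,\dots,Y_m$ such that each $Y_b$ meets each block once and $|f(Y_b)-f(Y_c)|\le R\|f\|_\infty$ for all $f,b,c$.
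\end{itemize}
\end{proposition}

\begin{proof}
In (i) place $p$ in $Y_b$ with probability $\frac1m+x_b(p)-\frac1m\sum_cx_c(p)$. In (ii) distribute each block according to one of its $m$ cyclic shifts, each with probability $1/m$. Consider the polytope of all choices of probability vectors for the elements (resp.\ blocks) which give the same expectations of the $f(Y_b)$. Apart from the normalization of each vector it is defined by at most $4n^2$ equations, so at a vertex at most $4n^2$ of the vectors are not concentrated on one option. Choose an option for each of these arbitrarily. Each choice moves $f(Y_b)$ by at most $2\|f\|_\infty$ from its expectation, and the estimates follow.
\end{proof}

To \textit{deal} a family of strips is to give them whole to the bundles according to (i), with $x_b=0$ and with the $v_j$ as the functions. This changes each slack of agent $j$ by at most $R\max_p|v_j(p)|$, however many strips there are.

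\begin{definition}
A pool $P$ is \textit{$L$-tied with scale $s=(s_j)$} if it is the disjoint union of sets $P_j$ of $L$ strips, one for each agent, such that $|v_j(p)|\le s_j$ for all $p\in P$, with equality for $p\in P_j$. An agent $i$ is an \textit{anchor} of the pool if $s_i>0$ and $\|p\|_i\le s_i$ for all $p\in P$.
\end{definition}

Creating ties by trimming, with enough spare pieces to survive later trimming, goes back to \cite{BT} (see also \cite{SHA}). For signed valuations trimming may increase the absolute value of a piece, so we argue differently.

\begin{proposition}\label{prop: ties}
Let $L\ge1$ and $M(L)=n^2(L+1)^{2^n}$. Suppose that numbers $\beta_j\ge0$, not all zero, are given for $k\le n$ agents, together with at least $M(L)$ disjoint strips $p$ satisfying $\|p\|_j\ge\beta_j$ for all $j$. Then we can find an $L$-tied pool, consisting of prefixes of distinct given strips, whose scale satisfies $s_j\ge\beta_j$ for all $j$, and which has an anchor $i$ with $s_i=\beta_i$. The number of prefixes computed is polynomial in $M(L)$.
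\end{proposition}

\begin{proof}
Put $m_0=L$ and $m_{t+1}=m_t(m_t+1)$, so that $m_t<(L+1)^{2^t}$. We claim that from any $m_t$ strips, where $0\le t\le k$, we can obtain prefixes of distinct strips, arranged in disjoint sets $Q_0,\dots,Q_t$ of size $L$, with the following properties. The members of $Q_0$ are uncut, and for $1\le j\le t$ each member of $Q_j$ maximizes $|v_j|$ over $Q_0\cup\dots\cup Q_t$.

This is trivial for $t=0$. Given $m_{t+1}$ strips, apply the claim for $t$ to $m_t+1$ disjoint batches. Among the outputs let $Q_0,\dots,Q_t$ be one for which the maximum of $|v_{t+1}|$ is least, and call this maximum $\alpha$. From each of the other $m_t$ outputs take a member $q$ with $|v_{t+1}(q)|\ge\alpha$, and shorten it to $q[t+1,\alpha]$. Apply the claim for $t$ to these shortened strips, obtaining $Q'_0,\dots,Q'_t$. Now $|v_{t+1}|\le\alpha$ on all the $Q_j$ and all the $Q_j'$, with equality on $Q_0'$. Keep $Q_0$, put $Q_{t+1}=Q'_0$, and for $1\le j\le t$ keep whichever of $Q_j$ and $Q_j'$ has the larger value of $|v_j|$. This proves the claim for $t+1$.

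For each of $M(L)$ given strips choose an agent $j$ with $\beta_j>0$ for whom $p[j,\beta_j]$ is longest. Some agent $i$ is chosen at least $km_k$ times. Divide $km_k$ of these strips into $k$ equal batches, replace each strip $p$ of the $j$th batch by $p[j,\beta_j]$, and apply the claim with $t=k$ to every batch. Let $s_j$ be the maximum of $|v_j|$ over all $k$ outputs, and let $P_j$ be the set $Q_j$ of an output in which it is attained. The set $Q_0$ of the $j$th batch shows that $s_j\ge\beta_j$. Each strip $q$ obtained is a prefix of some $p[i,\beta_i]$, so $\|q\|_i\le\beta_i$. Hence $s_i=\beta_i$ and $i$ is an anchor.
\end{proof}

We now isolate a condition under which a task has a bounded solution. It imposes no upper bound on the numbers $\|p\|_j$.

\begin{definition}\label{def: ready}
A task is \textit{$(E,K)$-ready} if we are given a perfect matching, numbers $\sigma_j\ge0$, and a partition of the pool into sets $P_j$ of $K$ strips, such that for every agent $j$
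\begin{itemize}
\item[(i)] every slack of $j$ is at least $-E\sigma_j$;
\item[(ii)] $|v_j(p)|\le E\sigma_j$ for all $p\in P$;
\item[(iii)] $\|p\|_j\ge\sigma_j$ for all $p\in P_j$.
\end{itemize}
\end{definition}

In our main result an evaluation or a cut along a strip of the pool counts as one query.

\begin{theorem}\label{thm: main}
For all positive integers $n$, $g$ and $E$ there are positive integers $K$, $N$ and $Q$ such that every $(E,K)$-ready task with at most $n$ agents and at most $g$ edges can be solved with at most $Q$ queries, by a solution which cuts the pool into at most $N$ segments.
\end{theorem}

Our first lemma shows what can be achieved by giving away a tied pool without cutting it. Let $P$ be $L$-tied with scale $s$, and let $u_j=(v_j(p))_{p\in P}$. Put $r_j=\|u_j\|_2/\sqrt L$, and put $z_j=u_j/\|u_j\|_2$, with $z_j=0$ if $s_j=0$. Then
\begin{equation}\label{eq: rates}
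s_j\le r_j\le ns_j\qquad\text{and}\qquad\|z_j\|_\infty\le1/\sqrt L.
\end{equation}
Tilting an equal division toward each recipient's own valuation is a familiar source of strict preferences (compare \cite{B}).

\begin{lemma}\label{lem: spend}
For each bundle $b$ choose an agent $\nu(b)$ and a number $0\le\lambda_b\le L/(2n)$, and put
\begin{equation}\label{eq: gain}
\gamma_{jb}=r_j\lambda_b\langle z_j,z_{\nu(b)}\rangle.
\end{equation}
Then the strips of $P$ can be given to the bundles so that each difference $w_{jb}-w_{jc}$ increases by $\gamma_{jb}-\gamma_{jc}$, up to an error of at most $Rs_j$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop: deal}(i) with $x_b=\lambda_bz_{\nu(b)}/\sqrt L$.
\end{proof}

We call this \textit{spending} the pool. The following special case will be used twice. Label the bundles by a perfect matching, let $U$ be a set of agents, and take $\nu(b)=b$, with $\lambda_b=\lambda$ for $b\in U$ and $\lambda_b=0$ otherwise. We then say that we \textit{favor $U$ by $\lambda$}. Since $\langle z_j,z_b\rangle\le1$, we have
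\begin{equation}\label{eq: favor}
\gamma_{jj}-\gamma_{jb}\ge
\begin{cases}
0&\text{if $j,b\in U$ or $j,b\notin U$},\\
\lambda s_j&\text{if $j\in U$ and $b\notin U$},\\
-n\lambda s_j&\text{if $j\notin U$ and $b\in U$}.
\end{cases}
\end{equation}

Theorem~\ref{thm: main} is proved by induction on $g$, and the next five lemmas form the inductive step. In them we fix $n$, $E$ and $g>1$, all graphs have at most $g$ edges, and the theorem is assumed for $g-1$. Put
\[
E_1=4nRE,\qquad E'=2E_1,
\]
and let $K'$, $N'$ and $Q'$ be the integers belonging to $n$, $g-1$ and $E'$. Note that $E'\ge E_1+2R$ and $E'\ge E+RE$. A \textit{constant} is a number depending only on $n$, $g$ and $E$. All pools will be of constant size, and `can be solved' includes constant bounds on the queries and the segments. Each new strip will be made of a constant number of segments of old ones, so such bounds for a new task imply bounds for the old one.

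\begin{lemma}\label{lem: delete}
Let $e=(i,b)$ be an edge, and suppose that $(G-e,w,P)$ is $(E',K')$-ready with matching $\pi$. If $\|p\|_i\le\alpha$ for all $p\in P$ and the slack of $e$ is at least $2N'\alpha$, then $(G,w,P)$ can be solved.
\end{lemma}

\begin{proof}
Solve $(G-e,w,P)$ using at most $N'$ segments, with final weights $w'$ and matching $\pi'$. By \eqref{eq: segment},
\[
w'_{i\pi'(i)}-w'_{ib}\ge w'_{i\pi(i)}-w'_{ib}\ge w_{i\pi(i)}-w_{ib}-2N'\alpha\ge0.\qedhere
\]
\end{proof}

The next proof uses the fact that a query commits us to nothing. We compute many tentative solutions and decide later which one to keep.

\begin{lemma}\label{lem: nonmatchable}
If $K$ is a sufficiently large constant, then every $(E,K)$-ready task in which some edge $e=(i,b)$ belongs to no perfect matching can be solved.
\end{lemma}

\begin{proof}
Put $\lambda=E'+4N'+2R$, $L=K'+2n\lambda$ and $T=M(L)$, and let $K\ge(T+1)K'$. Choose disjoint subpools $W_0,\dots,W_T$, each containing $K'$ strips from every $P_j$. Call an assignment of the strips outside $W_t$ to the bundles \textit{even} if, for every $j$, the values to $j$ of any two of its parts differ by at most $RE\sigma_j$. After an even assignment the task on $G-e$ with pool $W_t$ is $(E',K')$-ready. Solve this task for every $t$ and every even assignment, and store the solutions.

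Let $\alpha_t$ be the maximum of $\sigma_i$ and of the numbers $|v_i(q)|/2$, where $q$ runs over the segments of $W_t$ used in these solutions. By \eqref{eq: segment} and Definition~\ref{def: ready}(iii), we know a strip $p_t\in W_t$ with $\|p_t\|_i\ge\alpha_t$. Relabel so that $\alpha_0$ is the least of the $\alpha_t$. The calculation in Lemma~\ref{lem: delete} shows that in each solution stored for $W_0$ the slack of $e$ is at least $-(E'+2N')\alpha_0$. If $\alpha_0=0$ we have finished.

Otherwise apply Proposition~\ref{prop: ties} to $p_1,\dots,p_T$, with $\beta_i=\alpha_0$ and $\beta_j=0$ for $j\ne i$. We obtain an $L$-tied pool with scale $s$. Its anchor must be $i$, and $s_i=\alpha_0$. For a strip $p$ outside $W_0$ let $\hat p$ be its prefix in this pool, or the empty strip if it has none. Apply Proposition~\ref{prop: deal}(i), with $x_b=0$, to the functions $v_j(p)$ and $v_j(\hat p)$. The resulting assignment is even. Take the solution stored for it, and withdraw all the prefixes $\hat p$ from their bundles. We now have a task on $G$ with an $L$-tied pool, in which the slack of $e$ is at least $-(E'+2N'+R)s_i$ and every other slack of an agent $j$ is at least $-Rs_j$.

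Label the bundles by the matching of the stored solution. Let $U$ consist of $i$ and all agents from which $i$ can be reached in the digraph. No arc enters $U$ from outside, and $b\notin U$ because $e$ lies on no directed cycle. Keep $K'$ strips from each set of the tied pool, and spend the rest to favor $U$ by $\lambda$. By \eqref{eq: favor}, the slack of $e$ becomes at least $2N's_i$, and every other slack of an agent $j$ is at least $-2Rs_j$. Since $i$ is an anchor, Lemma~\ref{lem: delete} applies, with $\sigma=s$ and $\alpha=s_i$.
\end{proof}

We turn to elementary graphs. Define
\[
\Lambda=2(4nN')^n,\qquad J=nK'+1,\qquad \mu=2N'\Lambda+R,
\]
\[
L_0=nJ+2K'+2n(E'+2N'\Lambda).
\]
A strip $p$ in a tied pool with scale $s$ is \textit{tame} if $\|p\|_j<\Lambda s_j$ for every $j$. This can be tested by queries.

\begin{lemma}\label{lem: tame}
Suppose that $G$ is elementary, that the pool is $L$-tied with scale $s$, where $L\ge L_0$, and that it has an anchor. Suppose also that, for a given perfect matching, every slack of each agent $j$ is at least $-E_1s_j$. Then the task can be solved, unless both of the following hold:
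\begin{itemize}
\item[(i)] every $s_j$ is positive, and all but at most $nJ$ strips are tame;
\item[(ii)] every slack of each agent $j$ is less than $\mu s_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le t\le n$ put $\Lambda_t=2(4nN')^t$ and $J_t=tK'+1$. Call agent $j$ \textit{$t$-wild} if at least $J_t$ strips satisfy $\|p\|_j\ge\Lambda_ts_j$. This condition becomes stronger as $t$ increases. An agent with $s_j=0$ is $n$-wild, and the anchor is not $0$-wild.

Suppose that some agent is $n$-wild. Take a directed path $j_0\to\dots\to j_m$, with $m<n$, from the anchor to this agent. Since $j_m$ is $m$-wild, there is $t<m$ such that $a=j_t$ is not $t$-wild while $l=j_{t+1}$ is $(t+1)$-wild. Fewer than $J_t$ strips have $\|p\|_a\ge\Lambda_ts_a$. Avoiding these, form a new pool from $K'$ strips with $\|p\|_l\ge\Lambda_{t+1}s_l$ and from $K'$ further strips of $P_j$ for each $j\ne l$. Put
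\[
\sigma_l=\Lambda_{t+1}s_l,\qquad\sigma_j=s_j\quad(j\ne l).
\]
Each $P_j$ has at least $L-2K'$ strips left. Spend that many from each to favor the set of all agents other than $l$ by $\lambda=E'+2N'\Lambda_t$, and deal the rest. By \eqref{eq: favor}, the slacks of each $j\ne l$ are now at least $-(E_1+2R)s_j\ge-E'\sigma_j$, and the slack of $(a,l)$ is at least $2N'\Lambda_ts_a$. The slacks of $l$ are at least
\[
-(E'+n\lambda)s_l\ge-4nN'\Lambda_tE's_l=-E'\sigma_l.
\]
So Lemma~\ref{lem: delete} applies to the edge $(a,l)$, with $\alpha=\Lambda_ts_a$.

If no agent is $n$-wild then (i) holds. Suppose in this case that an edge $(j,b)$ has slack at least $\mu s_j$. Keep $K'$ tame strips from each set of the pool and deal all the others. The slack of $(j,b)$ is still at least $2N'\Lambda s_j$, and Lemma~\ref{lem: delete} applies with $\sigma=s$ and $\alpha=\Lambda s_j$.
\end{proof}

When (i) and (ii) hold we attempt an exact solution, in which one agent, say agent $1$, cuts what is left into strips of equal value. For a task with pool $\{q_1,\dots,q_M\}$, define the \textit{defect} $d_j$ of agent $j$ to be the larger of her spread and
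\begin{equation}\label{eq: deviation}
\max_{1\le m\le M}\Bigl|v_j(q_m)-\frac1M\sum_{m'=1}^Mv_j(q_{m'})\Bigr|.
\end{equation}
Define the constants
\[
H_0=E_1+\mu+3R\Lambda,\qquad H=3^nH_0,\qquad\eta=2(\mu+3R),
\]
\[
D=\max(20nH\Lambda,\,4n^4R\eta).
\]
We say that the task is \textit{$M$-equalized} if
\begin{itemize}
\item[(E1)] $v_1(q_1)=\dots=v_1(q_M)$;
\item[(E2)] $G$ has a spanning tree such that $w_{jb}=w_{jc}$ whenever $(j,b)$ and $(j,c)$ are both edges of the tree;
\item[(E3)] $\|q_m\|_j\ge d_j/D$ for all $m$ and $j$.
\end{itemize}
It is essential that $D$ does not depend on $M$.

\begin{lemma}\label{lem: equalize}
Let $M$ be a constant, and let $L$ be a constant which is sufficiently large in terms of $M$. Then a task as in Lemma~\ref{lem: tame} which satisfies \textup{(i)} and \textup{(ii)} can be transformed into an $M$-equalized task by a constant number of queries.
\end{lemma}

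\begin{proof}
For each $j$ choose a sign $\epsilon_j$ such that at least $(L-nJ)/2$ tame strips of $P_j$ have value $\epsilon_js_j$ to $j$. Call these strips the \textit{coins} of $j$. For $\xi\ge0$ we can assemble a strip of value exactly $\epsilon_j\xi s_j$ to $j$ from $\lfloor\xi\rfloor$ of her coins and a prefix of one more. Its value to any agent $l$ is at most $(\xi+\Lambda)s_l$ in absolute value. We take $L$ so large that each agent has at least $(2n+2)M+(n+1)H$ coins.

\textit{Step 1.} Form $M$ strips $q_m$ as follows. Concatenate one coin of each agent, and append coins of agent $1$, the last of them shortened, so that the total value to agent $1$ is $\epsilon_1ns_1$. Here $0\le\xi\le2n$, so $|v_l(q_m)|\le(3n+\Lambda)s_l$ for every $l$.

\textit{Step 2.} Take $(k+1)H$ unused coins of each agent, in blocks of $k+1$ coins of the same agent. Divide them into $k+1$ heaps by Proposition~\ref{prop: deal}(ii). Give one heap to each bundle and call the last heap the \textit{bank}. Deal everything that lies outside the heaps and the $q_m$. By \eqref{eq: segment}, the strips dealt have value at most $2\Lambda s_j$ to $j$ in absolute value. The spread of each $j$ is therefore at most $H_0s_j$.

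\textit{Step 3.} Root a spanning tree of $G$ at a bundle, and treat the other $k-1$ bundles in order of their distance from the root. Suppose that $c$ is the $t$th of these, that its parent is the agent $j$, and that the parent of $j$ is $b$. Make $w_{jc}$ equal to $w_{jb}$ by moving coins of $j$, one of them shortened, either from the bank to the heap of $c$ or from the heap of $c$ to the bank, as the sign requires. If the spread of every agent $l$ was at most $3^{t-1}H_0s_l$, then $\xi\le3^{t-1}H_0$. Hence at most $2\cdot3^{t-1}H_0$ coins are involved, and the new spreads are at most $3^tH_0s_l$. Fewer than $H$ coins are involved altogether, so they are always available. At the end (E2) holds and the spread of each $j$ is at most $Hs_j$.

\textit{Step 4.} The bank now consists of at most $2nH$ segments of tame strips. Concatenate them, cut the result into $M$ consecutive segments of equal value to agent $1$, and append one segment to each $q_m$. The cuts exist by the intermediate value theorem. Now (E1) holds, and by \eqref{eq: segment}
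\[
|v_j(q_m)|\le(3n+\Lambda+4nH\Lambda)s_j\le5nH\Lambda s_j.
\]
Thus $d_j\le10nH\Lambda s_j$. Since a coin of $j$ is a segment of $q_m$, we have $\|q_m\|_j\ge s_j/2\ge d_j/D$.
\end{proof}

If all the defects vanish then the attempt has succeeded. Otherwise they may be arbitrarily small, and the next lemma passes directly to their scale. There they are large enough to be turned into slack.

We shall need a standard fact about the assignment problem (see \cite{HS}; the use of cake to make such payments appears in \cite{ALMS, MS}). Suppose that a bipartite graph with at most $n$ agents has a perfect matching, and has weights $\bar w$ with all spreads at most $\Delta$. Then there are a perfect matching $\pi$ and \textit{payments} $\tau_b\in[0,n\Delta]$ such that
\begin{equation}\label{eq: payments}
\bar w_{j\pi(j)}+\tau_{\pi(j)}\ge\bar w_{jb}+\tau_b\qquad\text{for every edge }(j,b).
\end{equation}
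Indeed, take $\pi$ of maximum weight, and for each edge $(j,b)$ draw an arc from $\pi(j)$ to $b$ of length $\bar w_{jb}-\bar w_{j\pi(j)}$. No cycle has positive length, and we may let $\tau_b$ be the greatest length of a path, possibly empty, starting at $b$.

\begin{lemma}\label{lem: slack}
There is a constant $M$ such that every $M$-equalized task on an elementary graph with $k\ge2$ agents can be solved.
\end{lemma}

\begin{proof}
Put
\[
\lambda=4\cdot16^{n^2}(6nRD+\mu+3R),\qquad L=L_0+2n(\lambda+4nRD),
\]
and let $M=n!\,M(2L)$. If every $d_j$ is zero, give $M/k$ strips to each bundle. All slacks are then zero.

Otherwise (E3) allows us to apply Proposition~\ref{prop: ties} with $\beta_j=d_j/D$. We obtain a $2L$-tied pool with scale $s$ and anchor $i$, where
\begin{equation}\label{eq: anchor}
d_j\le Ds_j\quad\text{for all }j,\qquad d_i=Ds_i>0.
\end{equation}
Split it into two $L$-tied pools $P'$ and $P''$, and let $r_j$ and $z_j$ refer to $P'$. Let $\hat q_m$ be the prefix of $q_m$ lying in $P'\cup P''$, or the empty strip if there is none.

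Divide the $q_m$ into blocks of size $k$. Apply Proposition~\ref{prop: deal}(ii) to the deviations from the mean appearing in \eqref{eq: deviation} and to the functions $v_j(\hat q_m)$. This gives an assignment $\phi$ of $M/k$ strips to each bundle. Call an assignment $\psi$ \textit{admissible} if it arises from $\phi$ by at most three exchanges of two strips, and let $w^\psi$ be the weights obtained by giving away the whole strips $q_m$ according to $\psi$. The spread of $j$ under $w^\psi$ is at most
\begin{equation}\label{eq: spread}
(1+R+12)d_j\le2RDs_j.
\end{equation}
Withdrawing all the $\hat q_m$ changes each slack of $j$ by at most $(R+12)s_j\le2Rs_j$.

It suffices to find an admissible $\psi$, a perfect matching, and parameters for Lemma~\ref{lem: spend}, such that
\begin{equation}\label{eq: goal}
\begin{gathered}
\text{for the weights $w^\psi_{jb}+\gamma_{jb}$ all slacks are nonnegative,}\\
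\text{and some edge $(j,b)$ has slack at least $(\mu+3R)s_j$.}
\end{gathered}
\end{equation}
For then we assign the strips by $\psi$, withdraw the $\hat q_m$, and spend $P'$. In the remaining task, with pool $P''$, the slacks of each $j$ are at least $-3Rs_j\ge-E_1s_j$, and condition (ii) of Lemma~\ref{lem: tame} fails. So that lemma finishes the proof. The search for \eqref{eq: goal} requires no queries.

There are fewer than $n^2$ distances $\|z_j-z_l\|_2$ with $j\ne l$. Hence for some $\theta=4^{-t}$, with $0\le t\le n^2$, none of them lies in $[\theta/4,\theta)$. The relation $\|z_j-z_l\|_2<\theta/4$ therefore divides the agents into classes. The agents with $s_j=0$, if there are any, form one class, which we call \textit{null}. Label the bundles by a fixed perfect matching, so that they are divided into the same classes. Choose a representative of each class, and let $\nu(b)$ be the representative of the class of $b$. If $s_j>0$ and $b$ is not in the class of $j$, then
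\begin{equation}\label{eq: angles}
\langle z_j,z_{\nu(j)}\rangle\ge1-\theta^2/32,\qquad\langle z_j,z_{\nu(b)}\rangle\le1-\theta^2/2.
\end{equation}
The first inequality holds whenever $s_j>0$, and shows that $\rho_j=r_j\langle z_j,z_{\nu(j)}\rangle$ lies in $[s_j/2,ns_j]$.

Let $\psi$ be admissible. For $s_j>0$ put $\bar w^\psi_{jb}=w^\psi_{jb}/\rho_j$. By \eqref{eq: spread} these weights have spreads at most $4RD$. In the subgraph induced by each non-null class choose a matching and payments $\tau^\psi_b\in[0,4nRD]$ satisfying \eqref{eq: payments}. In the null class use the fixed matching and zero payments. Put $\lambda_b=\lambda+\tau_b^\psi$, which is at most $L/(2n)$.

We estimate the slacks for the weights $w^\psi_{jb}+\gamma_{jb}$. Those of an agent in the null class are zero, by \eqref{eq: spread}. For an edge inside a non-null class,
\begin{equation}\label{eq: inside}
w^\psi_{jb}+\gamma_{jb}=\rho_j(\bar w^\psi_{jb}+\tau^\psi_b+\lambda),
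\end{equation}
so its slack is nonnegative. By \eqref{eq: spread} and \eqref{eq: angles}, an edge $(j,b)$ which leaves a non-null class has slack at least
\[
r_j(\lambda\theta^2/4-4nRD)-2RDs_j\ge(\mu+3R)s_j.
\]
If there are two or more classes, then some arc leaves the class of $i$, because the digraph is strongly connected. In this case \eqref{eq: goal} holds.

Suppose that there is only one class, and that \eqref{eq: goal} fails for every admissible $\psi$. By \eqref{eq: inside} and the choice of $\eta$,
\begin{equation}\label{eq: flat}
|(\bar w^\psi_{jb}+\tau^\psi_b)-(\bar w^\psi_{jc}+\tau^\psi_c)|\le\eta
\end{equation}
for all admissible $\psi$ and all edges $(j,b)$, $(j,c)$. We shall show that this contradicts \eqref{eq: anchor}.

Let $Z$ be a simple directed cycle. Summing \eqref{eq: flat} along $Z$ cancels the payments, so
\[
S^\psi=\sum_{(j\to l)\in Z}(\bar w^\psi_{jl}-\bar w^\psi_{jj})\qquad\text{satisfies}\qquad|S^\psi|\le n\eta.
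\]
Fix $m\ne m'$ and put $\delta_j=(v_j(q_m)-v_j(q_{m'}))/\rho_j$. Let $j\to l$ and $j'\to l'$ be distinct arcs of $Z$. Starting from $\phi$, at most two exchanges bring $q_m$ to the bundle $l$ and $q_{m'}$ to the bundle $l'$, and a third interchanges them. Comparing $S^\psi$ before and after the third exchange gives
\[
|(\delta_j-\delta_l)-(\delta_{j'}-\delta_{l'})|\le2n\eta.
\]
The numbers $\delta_j-\delta_l$ sum to zero along $Z$, so each has absolute value at most $2n\eta$. Every arc lies on a cycle, and $\delta_1=0$ by (E1). Hence $|\delta_j|\le2n^2\eta$ for all $j$. Since $m$ and $m'$ were arbitrary, the quantity \eqref{eq: deviation} is at most $2n^2\eta\rho_j$.

By the choice of $\phi$, the values to $j$ of the strips assigned by $\phi$ to two bundles now differ by at most $2n^2R\eta\rho_j$. Thus \eqref{eq: flat} yields
\begin{equation}\label{eq: flatbase}
|(w_{jb}/\rho_j+\tau^\phi_b)-(w_{jc}/\rho_j+\tau^\phi_c)|\le3n^2R\eta.
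\end{equation}
If $(j,b)$ and $(j,c)$ are edges of the tree in (E2), this says that $|\tau^\phi_b-\tau^\phi_c|\le3n^2R\eta$. So any two payments differ by at most $3(n-1)n^2R\eta$. By \eqref{eq: flatbase} again, the spread of $j$ under $w$ is at most $3n^3R\eta\rho_j$. We conclude that $d_i\le3n^4R\eta s_i<Ds_i$, which contradicts \eqref{eq: anchor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
A task with one agent is solved by giving the whole pool to the only bundle. This covers $g=1$. Let $g>1$ and $k\ge2$, and let $K$ be a sufficiently large constant.

If $G$ is disconnected, assign to each component the sets $P_j$ of its own agents. Keep $K'$ strips of each set and deal the others to the bundles of that component. Each component becomes an $(E',K')$-ready task with fewer than $g$ edges, and we solve these separately. If some edge belongs to no perfect matching, we use Lemma~\ref{lem: nonmatchable}.

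It remains to consider an elementary $G$. Take $M$ from Lemma~\ref{lem: slack}, then $L\ge L_0$ from Lemma~\ref{lem: equalize}, and let $K\ge M(L)$. If all the $\sigma_j$ are zero, any assignment of the whole strips is a solution. Otherwise form $K$ strips, each the concatenation of one member of every $P_j$. By \eqref{eq: segment}, each of them satisfies $\|p\|_j\ge\sigma_j/2$ for all $j$, and also $|v_j(p)|\le nE\sigma_j$. Proposition~\ref{prop: ties} provides an $L$-tied pool of prefixes which has an anchor and has scale $s_j\ge\sigma_j/2$. What is left of each of the $K$ strips has value at most $3nEs_j$ to $j$ in absolute value. After these remainders have been dealt, the slacks of $j$ are at least $-(2E+3nRE)s_j\ge-E_1s_j$. Now either Lemma~\ref{lem: tame} solves the task, or Lemmas~\ref{lem: equalize} and~\ref{lem: slack} do.
\end{proof}

\begin{remark}\label{rem: size}
Let $B=\max(E',K',N')$. The constants $\Lambda$, $L_0$, $H$, $D$ and the various $\lambda$ are at most $B^{O(n^2)}$, and Proposition~\ref{prop: ties} is applied at most twice in succession. So we may take $K,N\le B^{2^{O(n)}}$. The inductive hypothesis is invoked at most $Kn^{nK}$ times, and $Q\le n^{O(nK)}Q'$. Starting from $g=n^2$ and $E=O(n^2)$, we obtain
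\[
K,N\le2^{2^{O(n^3)}},\qquad Q\le2^{2^{2^{O(n^3)}}}.
\]
\end{remark}

We must still produce a ready task from the original cake. This is the only place where \eqref{eq: promise} is used.

\begin{proposition}\label{prop: start}
Let $K\ge1$, and suppose that numbers $h_j$ satisfying \eqref{eq: promise} are given. Then a number of queries polynomial in $n$ and $K$ transforms the problem of envy-free division into a $(4R,K)$-ready task whose strips are intervals.
\end{proposition}

\begin{proof}
Put $m=2nK$. For $\alpha>0$, the \textit{$\alpha$-sweep} of agent $j$ starts at $x_0=0$ and takes $x_{t+1}$ to be the first point after $x_t$ with $|v_j([x_t,x_{t+1}])|=\alpha$. It stops after $m$ steps, in which case we call it \textit{full}, or when there is no such point. By \eqref{eq: promise} the $h_j$-sweep is not full. If the $\alpha$-sweep is not full then $\max|F_j|<m\alpha$, so every sweep with $\alpha\le h_j/(2m)$ is full.

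Let $\sigma_j$ be the first of $h_j/2,h_j/4,\dots$ for which the sweep is full. Let $S$ be the set of points other than $0$ produced by the $2\sigma_j$-sweeps of all the agents. These sweeps are not full. Hence $|S|<nm$, and an interval $I$ with no point of $S$ in its interior satisfies $|v_j(I)|\le4\sigma_j$ for all $j$. Of the $m$ intervals of the $\sigma_j$-sweep of $j$, at least $nK$ have at most $2n$ points of $S$ in their interior. Call these the \textit{candidates} of $j$. Every candidate $I$ satisfies $|v_l(I)|\le4(2n+1)\sigma_l\le4R\sigma_l$ for all $l$.

Among the candidates of agents who have fewer than $K$ intervals so far, select one whose right endpoint is least. Add it to the set $P_j$ of its agent, discard all candidates overlapping it, and repeat. At each selection an unfinished agent loses at most one candidate. So after $nK$ selections every $P_j$ has $K$ members, and all these intervals are disjoint. Cut the rest of the cake at the points of $S$ and deal the resulting intervals. For any matching the slacks of $j$ are then at least $-4R\sigma_j$.
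\end{proof}

Theorem~\ref{thm: bounded} follows from Proposition~\ref{prop: start} and Theorem~\ref{thm: main}, with $g=n^2$ and $E=4R$. We also obtain the upper bound in Theorem~\ref{thm: intro}(a).

\begin{corollary}\label{cor: loglog}
There is a protocol for the first-passage oracle which, for every $A\ge4$ and every profile in $\cA(A)$, finds an envy-free allocation with at most $Q(n)+O(n\log\log A)$ queries.
\end{corollary}

\begin{proof}
We have $1\le\max|F_j|\le A$, and two queries decide whether $\max|F_j|\ge2^t$. Find the least positive integer $t$ for which this fails, by doubling $t$ and then bisecting, and put $h_j=2^t$.
\end{proof}

\section{Further Results}\label{sec: further}

In this section we complete the proof of Theorem~\ref{thm: intro}. We first remove the need for unbracketed queries, and then prove the lower bounds.

When a query cannot be bracketed we shall guess that its answer is `none'. If the guess is ever contradicted, then the point which contradicts it supplies a bracket. The corrections are counted by a finite word which can only increase lexicographically. A count of this kind is used in \cite[Section 3]{DOSZ} to bound the running time of greedy algorithms independently of their input.

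\begin{theorem}\label{thm: leftmost}
There is a protocol for the leftmost-root oracle which, for every $A\ge1$ and every profile in $\cA(A)$, finds an envy-free allocation with $O(n2^{Q(n)}(1+n\log A))$ queries.
\end{theorem}

\begin{proof}
Let $\Pi$ be the protocol of Theorem~\ref{thm: bounded}. Every endpoint of its output is $0$, $1$, or the answer to one of its queries. We maintain a finite set $S$, initially $\{0,1\}$, on which all the $F_j$ have been evaluated. Every point occurring in a query or an answer is added to $S$, and no point is ever removed. Let $\tilde F_j$ be the piecewise linear function which interpolates $F_j$ on $S$.

The protocol works in phases. A phase begins by setting $h_j=2\max_S|F_j|$ and starting $\Pi$ afresh. It is abandoned as soon as $\max_S|F_j|\ge h_j$ for some $j$. Since $1\le\max_S|F_j|\le A$, there are at most $1+n\log_2A$ phases. Throughout a phase the profile $(\tilde F_j)$ satisfies \eqref{eq: promise}.

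Evaluation queries of $\Pi$ are answered truthfully. Suppose that $\Pi$ asks agent $j$ to cut $[x,y]$ with target $\alpha$. If the same target is bracketed on $[x,y']$ for some $y'\in S\cap[x,y]$, we put that query to the oracle. Its answer is also the least root in $[x,y]$. Otherwise we give the \textit{provisional} answer `none'. A provisional answer is \textit{refuted} when such a point $y'$ appears in $S$. Whenever our record of the run contains a refuted answer, we erase that answer and everything after it, and answer the query truthfully. We allow $\Pi$ to make its next move only when no answer in the record is refuted.

At such a moment the record agrees with the first-passage oracle for $(\tilde F_j)$. Indeed, if $z$ is the least root in $[x,y]$, then $F_j$ stays strictly on one side of $F_j(x)+\alpha$ on $[x,z)$. Since $x,z\in S$, the same is true of $\tilde F_j$. For an unrefuted provisional answer, all values of $F_j$ on $S\cap[x,y]$ lie strictly on one side of $F_j(x)+\alpha$, and so do all values of $\tilde F_j$ on $[x,y]$. It follows that the record never contains more than $Q(n)$ queries. It also follows that an allocation returned by $\Pi$ is envy-free for $(\tilde F_j)$. Its endpoints lie in $S$, so it is envy-free for $(F_j)$.

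Encode the record as a word, writing $0$ for a provisional answer and $1$ for any other. Each step either appends a letter, or replaces a final segment beginning with $0$ by the single letter $1$. Both operations increase the word in the lexicographic order. Thus a phase has fewer than $2^{Q(n)+1}$ steps, and each step costs $O(n)$ queries.
\end{proof}

\begin{remark}
By reflecting the cake we get the same bound for an oracle which returns the rightmost root of a bracketed query. Also, suppose that each agent begins by naming a point at which $|F_j|$ is largest. If these points are put into $S$, then there is only one phase. So this single extra question per agent yields a bounded protocol for \textit{all} signed valuations, with no condition on $F_j(1)$. (An agent with $F_j\equiv0$ may be treated as if $F_j(x)=x$.)
\end{remark}

Next we show that the dependence on $A$ in Corollary~\ref{cor: loglog} and Theorem~\ref{thm: leftmost} is optimal. The moving frontier and the averaging of envy in the following proof are due to Farhadi and Hajiaghayi \cite{FH}. We keep track of the total variation and add a rule for unbracketed queries.

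\begin{proposition}\label{prop: lower}
Let $n\ge3$, and suppose that a protocol finds an envy-free allocation for every profile in $\cV(A)$ with at most $q$ queries. Then $A<2\cdot3^q$ if it uses the leftmost-root oracle, and $A<9^{2^q}$ if it uses the first-passage oracle.
\end{proposition}

\begin{proof}
Suppose that the relevant inequality fails. We construct a profile while answering the queries. At each stage $F_j(1)=1$, and the $F_j$ are defined, piecewise linear and less than $1$ on an interval $[0,\ell]$, where $\ell<1$. Initially $\ell=0$. We also keep a number $V$, initially $1$, such that each $F_j$ has variation at most $V-1$ on $[0,\ell]$. Whenever the protocol mentions a point of $(\ell,1)$, we extend all the $F_j$ as constants up to that point and move $\ell$ there.

The answer to a query is then already determined, unless it is a cut query for an agent $j$ on $[x,1]$, with $x\le\ell$, whose level $c=F_j(x)+\alpha$ is not attained on $[x,\ell]$. If $c=1$ we answer $1$, and if $c>1$ we answer `none'. If $F_j(\ell)<c<1$, we advance $\ell$ and extend the functions linearly, so that $F_j$ rises to $c$ and every other $F_i$ falls by twice as much. We answer with the new $\ell$ and replace $V$ by $3V$.

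The remaining case, $c<F_j(\ell)$, cannot occur for a bracketed query. For the first-passage oracle we keep a further number $U\ge V$, initially $A/2$, and put $W=\sqrt{UV}$. If $c\le-W$, we answer `none' and replace $U$ by $W$. If $-W<c<F_j(\ell)$, we advance $\ell$, let $F_j$ fall linearly to $c$, and keep the other functions constant. We answer with the new $\ell$ and replace $V$ by $3W$. In every case the new value of $9U/V$ is at least the square root of the old one. Since $A\ge9^{2^q}$, the inequality $U\ge V$ persists for $q$ queries.

At any stage we can complete the profile by making each $F_j$ linear on $[\ell,1]$. Its total variation is then at most $2V\le A$. Moreover $F_j<1$ on $[0,1)$, and for the first-passage oracle $F_j\ge1-V>-U$. So all our answers are correct for a profile in $\cV(A)$, and the protocol must return an allocation $(X_1,\dots,X_n)$ within $q$ queries. Move $\ell$ past all its endpoints other than $1$, by constant extension, and complete the profile.

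One agent $a$ now owns all of $[\ell,1]$. On each linear piece of $[0,\ell]$ the vector of slopes $(f_i)$ is either nonpositive, or a positive multiple of a vector with one entry $1$ and all other entries $-2$. Since $n\ge3$, we have $f_l+\sum_{i\ne a}f_i\le0$ for every $l$. Therefore
\[
\sum_{i\ne a}\bigl(v_i(X_a)-v_i(X_i)\bigr)=n-1-\sum_{l\ne a}\Bigl(v_l(X_l)+\sum_{i\ne a}v_i(X_l)\Bigr)\ge n-1.
\]
So some agent envies $a$, which is a contradiction.
\end{proof}

Finally we show that some rule for the choice of a root is indispensable. For nonnegative valuations no such rule is needed \cite{Az}, but an arbitrarily small negative part changes the situation.

\begin{theorem}\label{thm: arbitrary}
Let $n\ge3$ and $\varepsilon>0$. No deterministic protocol for the arbitrary-root oracle finds an envy-free allocation for every profile in $\cV(1+\varepsilon)$ with a bounded number of queries.
\end{theorem}

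\begin{proof}
Suppose that $q$ queries suffice. Put $m=3q+2$, $C=5mn^m$ and $\delta_*=\varepsilon/(20m)$. We maintain a set $S$ of at most $m$ points, values $F_j(x)$ for $x\in S$, and a number $\delta$ such that $|F_j(x)-x|\le\delta$ on $S$. Between the points of $S$ the functions are linear. Initially $S=\{0,1\}$, $F_j(x)=x$ and $\delta=C^{-m}\delta_*$. We preserve the following property, which holds initially: \textit{no allocation with all its endpoints in $S$ is envy-free.}

To \textit{insert} a point $x\notin S$ on behalf of agent $j$, we keep the present value of $F_j(x)$ and put $F_i(x)=x+t$ for all $i\ne j$, where $t$ is to be chosen. Consider an allocation with endpoints in $S\cup\{x\}$ in which different agents $b$ and $b'$ own the cake immediately to the left and to the right of $x$. Put $\kappa_b=1$, $\kappa_{b'}=-1$, and $\kappa_l=0$ otherwise. Writing $|X|$ for length, we have
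\[
\bigl|v_i(X_l)-|X_l|-\kappa_lt\bigr|\le m\delta\qquad(i\ne j,\ 1\le l\le n).
\]
Choose $i\in\{b,b'\}$ different from $j$, and an agent $i'\notin\{i,j\}$. If neither of $i$ and $i'$ envies the other, then
\[
\bigl||X_i|-|X_{i'}|+(\kappa_i-\kappa_{i'})t\bigr|\le2m\delta.
\]
Since $|\kappa_i-\kappa_{i'}|\ge1$, this confines $t$ to an interval of length at most $4m\delta$. There are at most $n^m$ allocations to consider, so some $t\in[0,C\delta]$ lies outside all these intervals. We use this $t$ and replace $\delta$ by $C\delta$. The property is preserved.

Given a query, we first insert its endpoints, if they are new, on behalf of agent $1$. For a cut query to agent $j$ we then take any root for the present $F_j$, insert it on behalf of $j$ if it is new, and return it. The correctness of the answers depends only on the values on $S$, which never change. We always have $\delta\le\delta_*$, so each function $F_j(x)-x$ has total variation at most $2m\delta_*$. The current profile therefore lies in $\cV(1+\varepsilon)$, and within $q$ queries the protocol must return an allocation $(X_1,\dots,X_n)$ which is envy-free for it.

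By the property above, some point $x\notin S$ separates cake of an agent $b$, on its left, from cake of another agent $b'$, on its right. Every $v_i(X_l)$ is within $2m\delta_*$ of $|X_l|$. Since $b$ does not envy $b'$, it follows that $v_{b'}(X_{b'})-v_{b'}(X_b)\le8m\delta_*$. Add to $F_{b'}$ a tent function of height $9m\delta_*$ centered at $x$, so narrow that it vanishes on $S$ and at the other endpoints of the allocation. All the answers remain legal, and the total variation is at most $1+20m\delta_*=1+\varepsilon$. But now $b'$ envies $b$, which is a contradiction.
\end{proof}

Parts (a) and (b) of Theorem~\ref{thm: intro} follow from Corollary~\ref{cor: loglog}, Theorem~\ref{thm: leftmost} and Proposition~\ref{prop: lower}. Part (c) is Theorem~\ref{thm: arbitrary}.

\begin{remark}
It remains open whether $Q(n)$ in Theorem~\ref{thm: bounded} can be taken to be polynomial in $n$, as it can when the valuations are all nonnegative or all nonpositive \cite{Az}.
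\end{remark}

\end{document}
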